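\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CI{\mathcal I}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title{Random matrices: Near normality and the collapse of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix whose entries are independent copies of a bounded real random variable $\xi$. We show that $M_n$ is \emph{nearly} normal with probability
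$$\big(\P(\xi=\xi')+o(1)\big)^{n^2/2},$$
where $\xi'$ is an independent copy of $\xi$. For random signs, we show that almost every nearly normal matrix is nearly symmetric or nearly skew-symmetric, and we derive exact large deviation rates for the eigenvalues. If the sum of their squared moduli is conditioned to be nearly maximal, the circular law is replaced by a semicircle on one of the two axes. A non-atomic limit law with maximal second moment can be shared by $2^{\Omega(n^2)}$ sign matrices only if it charges an algebraic curve. A star of $k$ semicircles has rate exactly $1-1/(2k)$.
\end{abstract}

\section{Introduction}

A real square matrix $M$ is normal when $\Delta(M):=MM^T-M^TM$ vanishes. Deneanu and Vu \cite{DV} showed that a random $n\times n$ sign matrix is normal with probability at most $2^{-(0.302+o(1))n^2}$. They conjectured that the true constant is $1/2$, the value given by symmetric matrices. After an improvement by Ferber, Jain and Zhao \cite{FJZ}, the conjecture was proved by Young \cite{Young}, who obtained $2^{-\binom n2+O(n)}$ for uniform $\pm1$ or $0/1$ entries.

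Young's proof reduces the equations modulo $4$, so it gives no information when they hold only approximately. It is approximate normality, however, that is visible in the limiting distribution of the eigenvalues. This leads to the subject of this paper.

\begin{question}
How often is a random matrix nearly normal, and what does it look like when it is?
\end{question}

For a typical sign matrix, most singular values of $\Delta(M)$ have order $n$. We ask only that most of them be a small multiple of $n$. As in \cite{DV}, we also allow a prescribed commutator.

\begin{definition}
Let $C$ be a real $n\times n$ matrix. We call $M$ \emph{$(\eps,C)$-normal} if at most $\eps n$ singular values of $\Delta(M)-C$ exceed $\eps n$.
\end{definition}

Let $M_n$ have independent entries distributed as a bounded real random variable $\xi$, and put $\rho:=\P(\xi=\xi')$. Then $M_n$ is symmetric with probability $\rho^{\binom n2}$. Our first result says that near normality has the same exponent, whatever the distribution.

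\begin{theorem}\label{rate}
For every $\delta>0$ there is $\eps>0$ such that, for all large $n$ and all $C$,
$$\P\big(M_n\text{ is $(\eps,C)$-normal}\big)\le(\rho+\delta)^{n^2/2}.$$
\end{theorem}

Say that $M$ is \emph{$\delta$-symmetric} if $M(i,j)=M(j,i)$ for all but $\delta n^2$ pairs $i<j$. Say that it is \emph{$\delta$-skew} if $M(i,j)+M(j,i)=2\E\xi$ for all but $\delta n^2$ such pairs.

\begin{theorem}\label{stability}
Suppose that $\xi$ is non-constant and takes finitely many values. For every $\delta>0$ there is $\eps>0$ such that, for all large $n$ and all $C$,
$$\P\big(M_n\text{ is $(\eps,C)$-normal, but neither $\delta$-symmetric nor $\delta$-skew}\big)\le\rho^{n^2/2}e^{-\eps n^2}.$$
\end{theorem}

We next turn to eigenvalues. Let $\mu_M$ be the empirical eigenvalue distribution of $M/\sqrt n$, and let $\dist$ be the bounded Lipschitz distance between measures on $\C$. For a sign matrix, Schur's inequality says that $\int|z|^2d\mu_M\le1$, with equality exactly when $M$ is normal. The circular law has second moment $1/2$. Define
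$$\CI(\nu):=-\lim_{r\to0}\limsup_{n\to\infty}\frac1{n^2}\log_2\P\big(\dist(\mu_{M_n},\nu)\le r\big).$$
Write $\sigma_\theta$ for the semicircle law on the segment $e^{i\theta}[-2,2]$. Finally, put
$$\alpha(\nu):=\sup_F\frac{\nu\{x+iy:F(x,y)=0\}}{\deg F},$$
where $F$ runs over the non-constant real polynomials.

\begin{theorem}\label{spectrum}
Let $\xi$ be uniform on $\{\pm1\}$, and let $\nu$ be a probability measure on $\C$ with $\int|z|^2d\nu=1$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there is $\eps>0$ such that, for all large $n$,
$$\P\Big(\int|z|^2d\mu_{M_n}\ge1-\eps,\ \dist\big(\mu_{M_n},\{\sigma_0,\sigma_{\pi/2}\}\big)\ge\delta\Big)\le2^{-(1/2+\eps)n^2}.$$
Moreover $\CI(\nu)\ge1/2$, with equality if and only if $\nu\in\{\sigma_0,\sigma_{\pi/2}\}$.
\item[(b)] If $\nu$ has no atoms, then $\CI(\nu)\ge1-\alpha(\nu)/2$.
\item[(c)] For every $k\ge1$, the star $\nu_k:=\frac1k\sum_{j=0}^{k-1}\sigma_{\pi j/k}$ has $\CI(\nu_k)=1-\frac1{2k}$.
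\end{enumerate}
\end{theorem}

The event $\int|z|^2d\mu_{M_n}\ge1-\eps$ has probability at least $2^{-n^2/2}$. By (a), conditioning on it makes the spectrum collapse onto an axis. By (b), if $\nu$ has a planar density (for instance, if it is uniform on the disc of radius $\sqrt2$), then at most $2^{o(n^2)}$ sign matrices have spectrum within $o(1)$ of $\nu$. Part (c) shows that (b) is sharp for infinitely many values of $\alpha$. The case $k=2$ also shows that $\CI$ is not convex.

Large deviation principles for the empirical measure are known for Gaussian matrices \cite{BG,BZ}, where the eigenvalues have an explicit density, and for Wigner matrices with heavier tails \cite{BC}. For sign matrices there are results at speed $n$ on extreme eigenvalues \cite{GH,Han}, but much less is understood at speed $n^2$; see the survey \cite{G}. We do not prove a full large deviation principle: our rates concern the measures of maximal second moment. Nor do we improve Young's error term for exact normality.

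The obstacle is that an error of size $\eps\sqrt n$ in each entry of $\Delta(M)$ destroys both the rank arguments of \cite{DV} and the congruences of \cite{Young}. Our main tool, Lemma \ref{linear}, replaces the quadratic equation by a linear one. It splits the nearly normal matrices into $e^{o(n^2)}$ classes, and within a class all differences $D$ nearly satisfy $D^T=QD$ for a single orthogonal matrix $Q$. The reason is a central limit theorem: once $o(n)$ bits have been revealed about each of two arbitrary independent vectors with bounded coordinates, the inner product of their fluctuations is Gaussian. The algebraic curves come from the polynomial $\det(X-zQ+wI)$, for a suitable $X$, through Siu's theorem on Lelong numbers.

\section{Preliminaries}

\subsection{Notation and two counting lemmas}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and recall that $\|XY\|_1\le\|X\|_2\|Y\|_2$. Entropy and mutual information, with natural logarithms, are denoted by $H(\cdot)$ and $I(\cdot\,;\cdot)$.

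A \emph{$q$-box} is a product $\prod_e\mathcal A_e$ of sets $\mathcal A_e\subset[-1,1]$, each with at most $q$ elements. It is \emph{separated} if distinct elements of each $\mathcal A_e$ differ by at least a constant $c_0>0$. The constants $q,c_0$ do not depend on the dimension.

Odlyzko \cite{O} observed that an $r$-dimensional subspace contains at most $2^r$ sign vectors. We need a weighted version for points near a subspace.

\begin{lemma}\label{odlyzko}
Let $\CF$ be a subset of a separated $q$-box in $\R^m$, lying within distance $o(\sqrt m)$ of a translate of a subspace $L\subset\C^m$. Let $P$ be the orthogonal projection onto $L$.
\begin{enumerate}
\item[(a)] If $\dim L=o(m)$, then $|\CF|\le e^{o(m)}$.
\item[(b)] In general, every random element $X$ of $\CF$ satisfies
$$H(X)\le\sum_eP_{ee}H(X_e)+o(m).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projection of $\CF$ onto $L$ is covered by $(3/\tau)^{2\dim L}$ balls of radius $\tau\sqrt m$. This number is $e^{o(m)}$ if $\tau\to0$ slowly. Two points of $\CF$ projecting into the same ball are at distance $o(\sqrt m)$, so they differ in $o(m)$ coordinates. Thus each ball accounts for at most $e^{o(m)}$ points.

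(b) Let the $r$ columns of $U$ be an orthonormal basis of $L$. Choose a set $S$ of $r$ rows with probability $|\det U_S|^2$. By the Cauchy--Binet formula this is a probability distribution, and $\P(e\in S)=P_{ee}$. The event $|\det U_S|<2^{-m}$ has probability at most $2^{-m}$. We may therefore fix $S$ with
$$|\det U_S|\ge2^{-m},\qquad\sum_{e\in S}H(X_e)\le\sum_eP_{ee}H(X_e)+o(m).$$
The singular values of $U_S$ are at most $1$, so at most $m\log2/\log(1/\tau)$ of them are below $\tau$. Let $V$ be the span of the corresponding right singular vectors.

If two points of $\CF$ agree on $S$, their difference is $Uy+z$ with $|U_Sy|\le|z|=o(\sqrt m)$. Hence $y$ is within $|z|/\tau$ of $V$. Letting $\tau\to0$ slowly and applying (a) to the subspace $UV$, we get $H(X\mid X_S)=o(m)$. Subadditivity of entropy finishes the proof.
\end{proof}

The next lemma removes errors of small rank. It uses random rounding, as in \cite{KL}.

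\begin{lemma}\label{net}
Let $0<\eps\le1/2$. Consider the complex $n\times n$ matrices $Y$ with $\|Y\|_1\le4n^2$ and with at most $\eps n$ singular values above $\eps n$. They can be covered by $\exp(O(\eps\log(1/\eps))n^2)$ Hilbert--Schmidt balls of radius $6\eps n^{3/2}$.
\end{lemma}

\begin{proof}
Write $Y=UV^*+E$, where $\|E\|_2\le\eps n^{3/2}$, the matrices $U,V$ have $\lfloor\eps n\rfloor$ columns, and $\|U\|_2,\|V\|_2\le2n$. Round the real and imaginary parts of their entries to adjacent multiples of $\eps$, independently and without bias. The results $U',V'$ have Hilbert--Schmidt norm at most $3n$, and
$$\E\|(U'-U)V^*\|_2^2\le4\eps^2n^3,\qquad\E\|U'(V'-V)^*\|_2^2\le9\eps^2n^3.$$
So some rounding has $\|Y-U'V'^*\|_2\le6\eps n^{3/2}$. Each of $U'/\eps$ and $V'/\eps$ is an integer point in a ball of radius $3n/\eps$ and real dimension at most $2\eps n^2$. The usual volume estimate gives the stated count.
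\end{proof}

\subsection{Regular vectors}

\begin{definition}
A random vector $u\in\R^d$ is \emph{$B$-regular} if $|u|^2\le Bd$ always, and
$$\E e^{\langle y,u\rangle}\le e^{B|y|^2/2},\qquad\Var(u^TFu)\le B\|F\|_2^2$$
for all $y\in\R^d$ and all real symmetric matrices $F$.
\end{definition}

Such a vector is centered, and its covariance matrix $\Sigma$ has $\|\Sigma\|\le B$. By duality and the Cauchy--Schwarz inequality, every complex function $f$ with $|f|\le1$ satisfies
\begin{equation}\label{dual}
\big|\E[f(u)u]\big|\le\sqrt B,\qquad\big\|\E[f(u)(uu^T-\Sigma)]\big\|_2\le\sqrt B.
\end{equation}

Every distribution on the cube is a mixture, with small entropy, of translates of regular ones. This is in the spirit of the decompositions of Austin \cite{A} and Eldan \cite{E}.

\begin{lemma}\label{mixture}
Let $v\in[-1,1]^d$ be a random vector with finite support, and let $0<\gamma\le1$. One can couple $v$ with a positive integer $\ell$ so that $H(\ell)\le6\gamma d+1$ and, given any value of $\ell$, the vector $v-\E[v\mid\ell]$ is $4\gamma^{-2}$-regular.
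\end{lemma}

\begin{proof}
For $c\in\R^d$ and symmetric $P$ with $\|P\|\le\gamma/2$, put
$$g_{c,P}(x):=\exp\big(-(x-c)^T(\gamma I-P)(x-c)\big).$$
Given a non-zero finitely supported measure $\mu$ on the cube, choose $(c,P)$ to maximize
$$\log\int g_{c,P}\,d\mu-2\gamma^{-2}\|P\|_2^2.$$
The maximum exists, since this expression tends to $-\infty$ as $|c|\to\infty$. Write $g=g_{c,P}$. Let $x$ have law proportional to $g\mu$, and set $u=x-c$.

Comparing $c$ with $c+\frac12(\gamma I-P)^{-1}y$ gives
$$\E e^{\langle y,u\rangle}\le e^{y^T(\gamma I-P)^{-1}y/4}\le e^{|y|^2/(2\gamma)}.$$
So $u$ is centered, with covariance $\Sigma$ satisfying $\|\Sigma\|\le1/\gamma$. In particular $c$ lies in the cube. Hence $|u|^2\le4d$, and $e^{-6\gamma d}\le g\le1$ on the cube.

The matrix $P_0=\gamma^2\Sigma/4$ has norm at most $\gamma/4$. The derivative of the maximized expression in the admissible direction $P_0-P$ is $4\gamma^{-2}\|P_0-P\|_2^2$. It follows that $P=P_0$, which is an interior point. The second derivative test in the direction $F$ now gives $\Var(u^TFu)\le4\gamma^{-2}\|F\|_2^2$. Thus $u$ is $4\gamma^{-2}$-regular.

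Let $\mu_1$ be the law of $v$. As long as $\mu_k\ne0$, construct $g_k$ from $\mu_k$ in this way and put $\mu_{k+1}=(1-g_k)\mu_k$. The mass of $\mu_k$ is at most $(1-e^{-6\gamma d})^{k-1}$. So $\P(\ell=k,v=x):=g_k(x)\mu_k(x)$ defines a coupling with $\E\ell\le e^{6\gamma d}$. Finally, $H(\ell)\le\log\E\ell+1$.
\end{proof}

Central limit theorems for the inner product of two log-concave vectors were studied in \cite{JLV}. We prove one for regular vectors, which may be supported on very thin sets.

\begin{lemma}\label{clt}
Fix $B$ and $t_0$. Let $u,w\in\R^d$ be independent and $B$-regular, with covariances $\Sigma,\Sigma'$, and put $\kappa=\tr(\Sigma\Sigma')/d$. For complex functions $a,b$ bounded by $1$ and for $|t|\le t_0$,
$$\phi(t):=\E\big[a(u)b(w)e^{it\langle u,w\rangle/\sqrt d}\big]=e^{-\kappa t^2/2}\phi(0)+o(1)$$
as $d\to\infty$. The bound on the error depends only on $B,t_0,d$.
\end{lemma}

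\begin{proof}
We use Stein's method. The point is that the error in Stein's identity, evaluated at a multiple of $w$, can be computed from a very noisy copy of $w$. Such a copy carries too little information to produce a vector correlated with $w$.

We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\C^d$, and define
$$\Psi_a(y):=\E\big[a(u)(iu+\Sigma y)e^{i\langle y,u\rangle}\big]\qquad(y\in\R^d).$$
Its Jacobian matrix is $\E[a(u)(\Sigma-uu^T+i\Sigma yu^T)e^{i\langle y,u\rangle}]$. By \eqref{dual},
\begin{equation}\label{jac}
|\Psi_a(y)|,\ \|\nabla\Psi_a(y)\|_2\le\|a\|_\infty\sqrt B\,(1+B|y|).
\end{equation}

Fix a large constant $s$, and let $h$ be an independent centered Gaussian vector with covariance $s^2I/d$. The function $\tilde a(u):=a(u)e^{s^2|u|^2/(2d)}$ is bounded by $e^{Bs^2/2}$. Integrating over $h$ gives
$$\E_h\Psi_{\tilde a}(y+h)=\Psi_a(y)+\frac{is^2}d\,\Sigma\,\E\big[a(u)ue^{i\langle y,u\rangle}\big].$$
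The last term has length $O(1/d)$, by \eqref{dual}. The Gaussian Poincar\'e inequality and \eqref{jac}, applied to $\tilde a$, therefore give
\begin{equation}\label{recover}
\E_h|\Psi_{\tilde a}(y+h)-\Psi_a(y)|^2=O_{B,t_0,s}(1/d)\qquad\text{for }|y|\le t_0\sqrt B.
\end{equation}

Now take $y=tw/\sqrt d$. By \eqref{jac}, $\Psi_a(y)$ lies in the ball of radius $R=\sqrt B(1+B^{3/2}t_0)$ about $0$. Let $\Theta$ be the point of this ball nearest to $\Psi_{\tilde a}(y+h)$. Then $\E|\Theta-\Psi_a(y)|^2=O(1/d)$ by \eqref{recover}. Since $\Theta$ is a function of $y+h$,
$$I(w;\Theta)\le\frac{d\,\E|y|^2}{2s^2}\le\frac{dBt_0^2}{2s^2}.$$
Compare the law of $(w,\Theta)$ with the product of its marginals. The variational formula for relative entropy and the regularity of $w$ yield, for $\lambda>0$,
$$\lambda\,\E|\operatorname{Re}\langle w,\Theta\rangle|\le I(w;\Theta)+\log2+\lambda^2BR^2/2.$$
The same holds for the imaginary part. Taking $\lambda=\sqrt d/s$, we find
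$$d^{-1/2}\,\E|\langle w,\Psi_a(y)\rangle|\le B(t_0^2+R^2)/s+o(1).$$
As $s$ was arbitrary, the left side is $o(1)$.

Finally, by the definition of $\Psi_a$,
$$\phi'(t)=d^{-1/2}\,\E\big[b(w)\langle w,\Psi_a(y)\rangle\big]-t\,\E\Big[a(u)b(w)\frac{w^T\Sigma w}d\,e^{it\langle u,w\rangle/\sqrt d}\Big].$$
The variable $w^T\Sigma w/d$ has mean $\kappa$ and variance at most $B^3/d$. So $\phi'(t)=-\kappa t\phi(t)+o(1)$ uniformly for $|t|\le t_0$, and the lemma follows by integration.
\end{proof}

\begin{corollary}\label{smallball}
Fix $B$ and $\theta>0$. In the setting of Lemma \ref{clt}, suppose that $\kappa\ge\theta$ and that $d$ is large in terms of $B,\theta$. Then, for all real functions $f,g$,
$$\P\big(|\langle u,w\rangle+f(u)+g(w)|\le\theta\sqrt d\big)=O(\sqrt\theta),$$
with an absolute implied constant.
\end{corollary}

\begin{proof}
Esseen's inequality states that $\P(|X|\le\theta)=O\big(\theta\int_{-1/\theta}^{1/\theta}|\E e^{itX}|\,dt\big)$. Take $X=(\langle u,w\rangle+f(u)+g(w))/\sqrt d$. By Lemma \ref{clt}, the integrand is at most $e^{-\theta t^2/2}+o(1)$.
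\end{proof}

\subsection{Linearization Lemma}

\begin{lemma}[Linearization Lemma]\label{linear}
For all $q$ and $\delta>0$ there is $\eps>0$ such that the following holds for large $n$. Let $\CF$ be a set of $(\eps,C)$-normal matrices contained in a $q$-box. Then $\CF$ can be partitioned into at most $e^{\delta n^2}$ classes, each with an orthogonal matrix $Q$ such that
$$\|D^T-QD\|_2\le\delta n$$
whenever $D$ is the difference of two members of the class.
\end{lemma}

\begin{proof}
We choose $\gamma$ small in terms of $q,\delta$, then $\eps$ small in terms of $q,\gamma$, and then $n$ large. Put $d=2n$ and $B=4\gamma^{-2}$.

Fix $M_0\in\CF$. Lemma \ref{net}, with $2\eps$ in place of $\eps$, applies to the matrices $\Delta(M)-\Delta(M_0)$ for $M\in\CF$. After splitting $\CF$ into at most $e^{\gamma n^2}$ parts and changing $C$ in each part, we may assume that
\begin{equation}\label{hs}
\|\Delta(M)-C\|_2=O(\eps n^{3/2})\qquad\text{for all }M\in\CF.
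\end{equation}

It suffices to show that every non-empty such family has a proportion $\exp(-O_q(\gamma n^2))$ of members satisfying
\begin{equation}\label{goal}
\|M^T-QM-R\|_2=O(\sqrt\gamma\,n)
\end{equation}
for one orthogonal $Q$ and one matrix $R$. Indeed, we can then remove these members as a class and repeat. Since $|\CF|\le q^{n^2}$, this stops after $\exp(O_q(\gamma n^2))$ steps.

Let $M$ be uniform on $\CF$. Put $v_i=(M^Te_i,Me_i)\in\R^d$ and $J=\operatorname{diag}(I,-I)$, so that
$$\Delta(M)(i,j)=\langle v_i,Jv_j\rangle.$$

\medskip\noindent\textbf{Step 1: bounded dependence.} We use the pinning argument of \cite{M,RT}. Let $h_k$ be the average of $H(v_i\mid v_{i_1},\dots,v_{i_k})$ over independent uniform indices $i,i_1,\dots,i_k$. Then $0\le h_k\le d\log q$, and $h_k-h_{k+1}$ is the average of $I(v_i;v_j\mid v_{i_1},\dots,v_{i_k})$. So we can fix $k\le\gamma n$ and indices $i_1,\dots,i_k$ for which $Z=(v_{i_1},\dots,v_{i_k})$ satisfies
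\begin{equation}\label{pin}
H(Z)\le2\gamma n^2\log q,\qquad\frac1{n^2}\sum_{i,j}I(v_i;v_j\mid Z)\le\frac{2\log q}\gamma.
\end{equation}

Apply Lemma \ref{mixture} to the law of each $v_i$ given $Z$. Generate the label $\ell_i$ from $(Z,v_i)$, using independent auxiliary randomness for each $i$. Let $c_i$ and $\Sigma_i$ be the mean and covariance of $v_i$ given $(Z,\ell_i)$. Given $(Z,\ell_i)$, the vector $u_i=v_i-c_i$ is $B$-regular.

\medskip\noindent\textbf{Step 2: the covariances are nearly $J$-orthogonal.} Put
$$\kappa_{ij}=\tr(\Sigma_iJ\Sigma_jJ)/d\in[0,B^2],\qquad\theta=\sqrt\eps.$$
For $i\ne j$, let $\mathcal E_{ij}$ be the event that $\kappa_{ij}\ge\theta$ and $|\langle v_i,Jv_j\rangle-C(i,j)|\le\theta\sqrt d$.

Consider the modified law under which $(v_i,\ell_i)$ and $(v_j,\ell_j)$ keep their conditional laws given $Z$, but are conditionally independent. Under this law, given $(Z,\ell_i,\ell_j)$, Corollary \ref{smallball} applies to $u_i$ and $Ju_j$. The terms involving $c_i,c_j$ and $C(i,j)$ are absorbed into $f$ and $g$. So $\mathcal E_{ij}$ has modified probability $O(\eps^{1/4})$.

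The relative entropy of the true law with respect to the modified one is $I(v_i;v_j\mid Z)$. By data processing,
$$\P(\mathcal E_{ij})=O\Big(\frac{1+I(v_i;v_j\mid Z)}{\log(1/\eps)}\Big).$$
On the other hand, by \eqref{hs}, only $O(\eps n^2)$ pairs have $|\langle v_i,Jv_j\rangle-C(i,j)|>\theta\sqrt d$. Together with \eqref{pin}, this gives
$$\omega:=\frac1{n^2}\sum_{i,j}\E\kappa_{ij}\le\theta+B^2\,O_q\Big(\eps+\frac1n+\frac1{\gamma\log(1/\eps)}\Big).$$
Thus $\omega$ can be made as small as we wish in terms of $\gamma$.

\medskip\noindent\textbf{Step 3: the matrix $Q$.} Let $\bar\Sigma=\frac1n\sum_i\Sigma_i$. Let $X$ consist of the first $n$ rows of $\bar\Sigma^{1/2}$, and $Y$ of the last $n$ rows. Then
$$\E\|X^TX-Y^TY\|_2^2=\E\tr(\bar\Sigma J\bar\Sigma J)=\omega d.$$
Write $|X|=(X^TX)^{1/2}$. The maximum of $\tr(X^TQY)$ over orthogonal $Q$ is
$$\|YX^T\|_1=\big\||Y||X|\big\|_1\ge\tr(|Y||X|).$$
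For a maximizing $Q$ we therefore have
$$\|X-QY\|_2^2\le\big\||X|-|Y|\big\|_2^2\le\|X^TX-Y^TY\|_1\le\sqrt d\,\|X^TX-Y^TY\|_2.$$
The middle step is the Powers--St\o rmer inequality \cite{PS}. The $n\times d$ matrix $G=(I,\,-Q)$ is a function of $(Z,\ell_1,\dots,\ell_n)$, and
\begin{equation}\label{trace}
\E\sum_i\tr(G\Sigma_iG^T)=n\,\E\|X-QY\|_2^2\le nd\sqrt\omega.
\end{equation}
Note that $Gv_i$ is the $i$th column of $M^T-QM$.

\medskip\noindent\textbf{Step 4: from covariances to vectors.} Since $G$ depends on all the labels, \eqref{trace} does not directly bound $\E|Gu_i|^2$. We reveal a little more information.

Let $\Pi_i$ be the spectral projection of $\Sigma_i$ for the eigenvalues at least $\gamma$. Then $\E|u_i-\Pi_iu_i|^2\le\gamma d$. The number $r_i$ of singular values of $G\Pi_i$ above $\sqrt\gamma$ is at most $\gamma^{-2}\tr(G\Sigma_iG^T)$. We have $|u_i|\le2\sqrt d$ and $\|G\|=\sqrt2$. Hence $G\Pi_iu_i$ lies within $3\sqrt{\gamma d}$ of a point $y_i$ of a net of size at most $(9/\sqrt\gamma)^{r_i}$, and this net depends only on $G$ and $\Pi_i$.

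Put $\Omega=(Z,\ell_1,\dots,\ell_n,y_1,\dots,y_n)$, and let $R$ have columns $Gc_i+y_i$. Then $Q$ and $R$ are functions of $\Omega$, and
$$\E\|M^T-QM-R\|_2^2=\sum_i\E|Gu_i-y_i|^2=O(\gamma n^2).$$
By \eqref{pin}, \eqref{trace} and the smallness of $\omega$,
$$H(\Omega)\le2\gamma n^2\log q+n(6\gamma d+1)+\gamma^{-2}nd\sqrt\omega\,\log(9/\sqrt\gamma)=O_q(\gamma n^2).$$
Apply Markov's inequality twice. With probability at least $1/2$, both \eqref{goal} holds and $\Omega$ takes a value of probability at least $e^{-4H(\Omega)}$. There are at most $e^{4H(\Omega)}$ such values. For one of them, the corresponding $Q,R$ satisfy \eqref{goal} on a proportion at least $\frac12e^{-4H(\Omega)}$ of $\CF$, as required.
\end{proof}

\section{Proofs of Theorems \ref{rate} and \ref{stability}}

By scaling, we may assume that $|\xi|\le1$. If either theorem failed, it would fail along a sequence of $n$ with $\eps=o(1)$, so we work with such a sequence. Lemma \ref{linear} then gives $e^{o(n^2)}$ classes, in each of which $\|D^T-QD\|_2=o(n)$.

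\subsection{The probability of a class}\label{class}

In this subsection the entries of $M_n$ are independent and lie in a separated $q$-box, but their laws $p_e$ may depend on the position $e=(i,j)$. Put $\rho_e=\sum_ap_e(a)^2$. Let $\CF$ be a set of $(\eps,C)$-normal matrices of positive probability. Let $\CG$ be its most likely class, with orthogonal matrix $Q$.

On the space of $n\times n$ matrices, define
\begin{equation}\label{TA}
T(D):=(QD)^T,\qquad A:=\tfrac12(T+T^*).
\end{equation}
The operator $T$ is orthogonal, so $A$ has spectrum in $[-1,1]$. Every difference $D$ of members of $\CG$ satisfies
$$2\langle(I-A)D,D\rangle=\|D-TD\|_2^2=o(n^2).$$
Let $L$ be the spectral subspace of $A$ for $[1-\beta,1]$, and let $P$ be the projection onto it. If $\beta\to0$ slowly, then $\CG$ lies within $o(n)$ of a translate of $L$.

The matrix $T(e_ie_j^T)$ is supported on row $j$, so $A_{ee}=0$ at every off-diagonal position $e$. Since $P\preceq(I+A)/(2-\beta)$, at these positions we have
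\begin{equation}\label{half}
P_{ee}\le1/(2-\beta).
\end{equation}

Let $M$ be $M_n$ conditioned to lie in $\CG$. Then
$$\log\frac1{\P(\CG)}=\sum_e\E\log\frac1{p_e(M_e)}-H(M).$$
If $K_e$ is the relative entropy of the law of $M_e$ with respect to $p_e^2/\rho_e$, then
$$\E\log\frac1{p_e(M_e)}=\frac12\Big(\log\frac1{\rho_e}+K_e+H(M_e)\Big).$$
Bounding $H(M)$ by Lemma \ref{odlyzko}(b), we obtain
\begin{equation}\label{master}
\log\frac1{\P(\CF)}\ge\sum_{e\text{ off-diagonal}}\Big[\frac12\log\frac1{\rho_e}+\frac{K_e}2+\Big(\frac1{2-\beta}-P_{ee}\Big)H(M_e)\Big]-o(n^2).
\end{equation}
All three terms in the bracket are non-negative, by \eqref{half}. As the sequence of laws was arbitrary, it follows that, uniformly for fixed $q$ and $c_0$,
\begin{equation}\label{product}
\P(\CF)\le e^{o(n^2)}\prod_{e\text{ off-diagonal}}\rho_e^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{rate}}

For finitely supported $\xi$, the theorem is \eqref{product}. In general, assume $\delta<1$. Partition $[-1,1]$ into finitely many intervals, so short that their probabilities $p(a)$ satisfy $\sum_ap(a)^2\le\rho+\delta/2$. Discard the intervals of probability zero.

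We generate each entry in two stages. First sample one point from every interval, according to the conditional law of $\xi$ on that interval. Then select the point of the $a$th interval with probability $p(a)$. Call an entry \emph{bad} if two of its sampled points are closer than $c_0$. The probability $\pi_0$ of this event tends to $0$ with $c_0$.

Fix a small $\eta>0$. The probability of having more than $\eta n^2$ bad entries is at most $(2\pi_0^\eta)^{n^2}$, which is less than $(\delta/2)^{n^2}$ for a suitable $c_0$. Otherwise, condition on the first stage and on the values of the bad entries. The matrix now lies in a separated box, and \eqref{product} bounds the conditional probability of $(\eps,C)$-normality by
$$e^{o(n^2)}(\rho+\delta/2)^{(1-\eta)n^2/2}.$$
For small $\eta$ and large $n$, the two bounds add up to at most $(\rho+\delta)^{n^2/2}$. \qed

\subsection{Proof of Theorem \ref{stability}}

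Let $\CF$ be the event in the theorem, and suppose that $\P(\CF)\ge\rho^{n^2/2}e^{-o(n^2)}$. We keep the notation of Section \ref{class}.

By \eqref{master}, the sum of the $K_e$ over off-diagonal positions is $o(n^2)$. Since $\xi$ is non-constant, Pinsker's inequality shows that $H(M_e)$ is bounded away from zero for all but $o(n^2)$ positions. The last term of \eqref{master} now forces
$$\dim L=\sum_eP_{ee}\ge(1/2-o(1))n^2.$$

Thus at least about half of the eigenvalues of $A$ are $1-o(1)$. All of them lie in $[-1,1]$, and their sum is $\tr T=\tr Q=O(n)$. Hence all but $o(n^2)$ of them are $\pm1+o(1)$. As $T^2(D)=QDQ^T$, we get
$$(1-o(1))n^2=\tr A^2=\tfrac12\big(n^2+(\tr Q)^2\big).$$
So $\|Q-\chi I\|_2^2=o(n)$ for some $\chi\in\{\pm1\}$.

It follows that $Q-\chi I$ is the sum of a matrix of rank $o(n)$ and a matrix of operator norm $o(1)$. Now
$$D^T-\chi D=(D^T-QD)+(Q-\chi I)D.$$
So the matrices $\frac12(M^T-\chi M)$, for $M\in\CG$, lie within $o(n)$ of an affine space of dimension $o(n^2)$. They belong to a separated box, so by Lemma \ref{odlyzko}(a) there are only $e^{o(n^2)}$ of them. Consequently there is $M\in\CG$ for which $S=M^T-\chi M$ satisfies
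$$\rho^{n^2/2}e^{-o(n^2)}\le\P(M_n^T-\chi M_n=S)\le\prod_{i<j}\P\big(\xi-\chi\xi'=S(i,j)\big).$$

By the Cauchy--Schwarz inequality, each factor is at most $\rho$. Equality requires $\xi$ and $\chi\xi'+S(i,j)$ to have the same law, and hence $S(i,j)=(1-\chi)\E\xi$. The factors take finitely many values, so this equation holds for all but $o(n^2)$ pairs. Then $M$ is $\delta$-symmetric if $\chi=1$ and $\delta$-skew if $\chi=-1$. This contradicts $M\in\CF$. \qed

\section{Proof of Theorem \ref{spectrum}}

Schur's triangularization writes a sign matrix as $M=N+E$, where $N$ is a complex normal matrix with the same eigenvalues as $M$, and
\begin{equation}\label{schur}
\|E\|_2^2=n^2-\|N\|_2^2=n^2\Big(1-\int|z|^2d\mu_M\Big),\qquad\|\Delta(M)\|_1\le4n\|E\|_2.
\end{equation}
So if $\int|z|^2d\mu_M\to1$, then $M$ is $(o(1),0)$-normal. By lower semicontinuity of the second moment, this is the case whenever $\mu_M\to\nu$. We prove (b) first.

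\subsection{Counting by small singular values}

We may assume that $\CI(\nu)$ is finite. Along a subsequence of $n$, there are non-empty families $\CF$ of sign matrices with
$$|\CF|\ge2^{(1-\CI(\nu)-o(1))n^2},\qquad\max_{M\in\CF}\dist(\mu_M,\nu)=o(1).$$
Let $\CG$ be the largest class given by Lemma \ref{linear}, with orthogonal matrix $Q$. Fix $M_0=N+E\in\CG$, and choose an orthonormal basis $f_1,\dots,f_n$ with $Nf_b=\sqrt n\,z_bf_b$.

For $M\in\CG$ and $D=M-M_0$,
$$\Delta(M)-\Delta(M_0)-\Delta(D)=M_0D^T+DM_0^T-M_0^TD-D^TM_0.$$
Each term on the left has trace norm $o(n^2)$. For the first two this is \eqref{schur}, and for the third we use $\Delta(D)=(D^T)^TD^T-(QD)^T(QD)$. On the right, replace $M_0,M_0^T,D^T$ by $N,N^*,QD$, at a cost of $o(n^2)$ in trace norm. We find that the linear map
$$\Lambda(D):=NQD+DN^*-N^*D-QDN$$
satisfies $\|\Lambda(M-M_0)\|_1=o(n^2)$ on $\CG$. By Lemma \ref{net}, there is $\CG'\subset\CG$ with $|\CG'|\ge e^{-o(n^2)}|\CF|$ whose differences $D$ all satisfy $\|\Lambda(D)\|_2=o(n^{3/2})$.

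Put $X=(NQ-N^*)/\sqrt n$, so that $\|X\|_2\le2\sqrt n$, and define
$$W_n(z,w):=X-zQ+wI.$$
Then $\Lambda(D)f_b=\sqrt n\,W_n(z_b,\bar z_b)Df_b$. So the differences of $\CG'$ satisfy
\begin{equation}\label{columns}
\sum_b|W_n(z_b,\bar z_b)Df_b|^2=o(n^2).
\end{equation}

Let $\tau\to0$ slowly, and let $k_n(z)$ be the number of singular values of $W_n(z,\bar z)$ that are at most $\tau$. Let $\Pi_b$ project onto the span of the corresponding right singular vectors at $z=z_b$. The map $\Pi(D)=\sum_b\Pi_bDf_bf_b^*$ is an orthogonal projection on $\C^{n\times n}$, of rank $\sum_bk_n(z_b)$. By \eqref{columns}, $\|D-\Pi D\|_2=o(n)$ for differences of $\CG'$.

We gain a factor of two from the operators \eqref{TA}, extended complex linearly. A map of the form $D\mapsto UD^TV$ has trace $\tr(UV^T)$. Since $\Pi T(D)=\sum_b\Pi_bD^TQ^Tf_bf_b^*$, this gives $|\tr(\Pi T)|\le n$. The positive semidefinite operator $S=\frac12\Pi(I+A)\Pi$ therefore has
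$$\tr S\le\frac12\sum_bk_n(z_b)+\frac n2.$$
Also $\|D-SD\|_2=o(n)$ for differences of $\CG'$. If $\beta\to0$ slowly, these differences lie within $o(n)$ of the spectral subspace of $S$ for $[1-\beta,1]$. Its dimension is at most $\tr S/(1-\beta)$. By Lemma \ref{odlyzko}(b), applied to a uniform element of $\CG'$,
\begin{equation}\label{count}
1-\CI(\nu)\le\frac12\int k_n(z)/n\;d\mu_{M_0}(z)+o(1).
\end{equation}

\subsection{Algebraic curves: proof of (b)}

The Lelong number of a plurisubharmonic function $u$ at a point $p$ is
$$\mathcal L_u(p):=\lim_{r\to0}\frac{\sup_{|p'-p|<r}u(p')}{\log r}.$$
We use the following form of Siu's decomposition theorem \cite{Siu}; see \cite[Chapter III, \S8]{Dem}.

\begin{theorem}[Siu]\label{siu}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\C^2$, with $u(p)\le\log(1+|p|)+O(1)$. There are at most countably many irreducible algebraic curves $\Gamma_j$ and weights $\lambda_j>0$ such that $\sum_j\lambda_j\deg\Gamma_j\le1$ and, outside a countable set,
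$$\mathcal L_u=\sum_j\lambda_j\mathbf 1_{\Gamma_j}.$$
\end{theorem}

To pass from the usual statement to this one, extend $dd^cu$ to a positive closed $(1,1)$-current of mass one on the projective plane. Siu writes this current as $\sum_j\lambda_j[\Gamma_j]$ plus a positive closed remainder whose Lelong numbers vanish outside a countable set. The curves are algebraic by Chow's theorem. Each has mass equal to its degree and has finitely many singular points.

Consider the plurisubharmonic functions
$$u_n(z,w):=\frac1n\log|\det W_n(z,w)|.$$
The mean of the singular values of $W_n(z,w)$ is at most $2+|z|+|w|$, so $u_n\le\log(2+|z|+|w|)$. Also $\max_{|w|=1}u_n(0,w)\ge0$, because $\det W_n(0,w)$ is a monic polynomial. By the compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{H}, a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a function $u$ as in Theorem \ref{siu}. We pass to this subsequence.

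\begin{lemma}\label{lelong}
If $\zeta_n\to z$, then $\limsup k_n(\zeta_n)/n\le\mathcal L_u(z,\bar z)$.
\end{lemma}

\begin{proof}
Suppose that $k_n(\zeta_n)\ge\kappa n$ for infinitely many $n$, and fix $0<r<1/3$. If $p$ is within distance $r$ of $(z,\bar z)$, then $\|W_n(p)-W_n(\zeta_n,\bar\zeta_n)\|\le2r+o(1)$. So for infinitely many $n$, at least $\kappa n$ singular values of $W_n(p)$ are at most $3r$. Using $\log s\le s$ for the others, we get
$$u_n(p)\le\kappa\log(3r)+3+2|z|.$$
The same bound holds for $u$ almost everywhere on this ball, and hence everywhere on it by the sub-mean value property. Dividing by $\log r$ and letting $r\to0$ gives $\mathcal L_u(z,\bar z)\ge\kappa$.
\end{proof}

By Skorokhod's theorem, there are random points $\zeta_n$ with law $\mu_{M_0}$ that converge almost surely to a point with law $\nu$. Since $0\le k_n/n\le1$, Fatou's lemma, Lemma \ref{lelong} and \eqref{count} give
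$$1-\CI(\nu)\le\frac12\int\mathcal L_u(z,\bar z)\,d\nu(z)=\frac12\sum_j\lambda_j\,\nu\{z:(z,\bar z)\in\Gamma_j\}.$$
The equality uses the assumption that $\nu$ has no atoms.

Let $F_j$ be an irreducible polynomial defining $\Gamma_j$. The real or the imaginary part of $F_j(x+iy,x-iy)$ is a real polynomial of degree $\deg\Gamma_j$. So the $j$th set above has measure at most $\alpha(\nu)\deg\Gamma_j$. Summing over $j$ yields $1-\CI(\nu)\le\alpha(\nu)/2$. \qed

\subsection{Stars: proof of (c)}

A curve of degree $r$ contains at most $r$ of the $k$ lines carrying $\nu_k$, and meets each of the others in a finite set. So $\alpha(\nu_k)=1/k$, and (b) gives $\CI(\nu_k)\ge1-1/(2k)$.

For the reverse inequality, take $n=km$. Choose $m\times m$ sign matrices $B_a$, indexed by $a\in\mathbb Z/k\mathbb Z$, as follows. The entries above the diagonal are independent uniform signs, the diagonal entries are $1$, and the remaining entries are determined by $B_a^T=B_{1-a}$. Let $M$ have the block $B_{b-a}$ in position $(a,b)$. Then $M$ is uniform on a set of $2^{k\binom m2}=2^{n^2/(2k)-n/2}$ sign matrices.

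Being block circulant, $M$ is unitarily equivalent to the direct sum of the matrices
$$\widehat B_j=\sum_ae^{2\pi iaj/k}B_a,\qquad0\le j<k.$$
The relation $B_a^T=B_{1-a}$ makes $e^{-\pi ij/k}\widehat B_j$ Hermitian. Its entries are bounded, and those above the diagonal are i.i.d.\ with mean $0$ and variance $k$. By Wigner's theorem, the eigenvalue distribution of $\widehat B_j/\sqrt n$ tends in probability to $\sigma_{\pi j/k}$. So $\mu_M\to\nu_k$ in probability, which gives $\CI(\nu_k)\le1-1/(2k)$. \qed

\subsection{Collapse: proof of (a)}

Let $S$ be a uniformly random symmetric matrix with zero diagonal and signs elsewhere. Wigner's theorem and the concentration inequality of Guionnet and Zeitouni \cite{GZ} give, for every $\delta>0$, some $c>0$ such that for large $n$
\begin{equation}\label{gz}
\P\big(\dist(\mu_S,\sigma_0)\ge\delta/2\big)\le e^{-cn^2}.
\end{equation}
If $S$ is skew-symmetric instead, then $iS$ is Hermitian, and the same bound holds with $\sigma_{\pi/2}$.

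Suppose that the probability bound in (a) fails for some $\delta$. Along a subsequence we then have $2^{(1/2-o(1))n^2}$ sign matrices $M$ with $\int|z|^2d\mu_M=1-o(1)$ and with $\mu_M$ at distance at least $\delta$ from both semicircles. By \eqref{schur} and Theorem \ref{stability}, at least half of them differ in only $o(n^2)$ entries from a matrix $S$ of one of the two kinds above. Each $S$ accounts for $2^{o(n^2)}$ matrices $M$, so at least $2^{(1/2-o(1))n^2}$ different matrices $S$ occur.

Both $N$ and $S$ are normal, so the Hoffman--Wielandt inequality gives
$$\dist(\mu_M,\mu_S)\le\|N-S\|_2/n=o(1).$$
Thus each of these $S$ has $\mu_S$ at distance at least $\delta/2$ from both semicircles. By \eqref{gz} there are at most $2\cdot2^{\binom n2}e^{-cn^2}$ such matrices, a contradiction.

This bound and the lower semicontinuity of the second moment show that $\CI(\nu)>1/2$ unless $\nu\in\{\sigma_0,\sigma_{\pi/2}\}$. For these two measures, (b) gives $\CI(\nu)\ge1/2$. The sign matrices $I+S$ and \eqref{gz} give $\CI(\nu)\le1/2$. \qed

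\end{document}
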